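\documentclass{article}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}

\begin{document}
\title{\bf Short Proofs for a Keller--Segel System with Density-Suppressed Motility and Indirect Signal Production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the four theorems of Sun and Jiang on a chemotaxis system with non-increasing motility and indirect signal production. These assert global existence in every dimension, boundedness for non-degenerate motility, a critical mass in the plane, and boundedness under any superlinear damping. The decomposition formula for the signal on which the original proofs rest is replaced by a sign condition, read off from Duhamel's formula. The iteration arguments are replaced by comparison with the heat flow of a superharmonic function.

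\textit{2020 MR Subject Classification:} 35K51; 35K59; 35B45; 35B51; 35Q92
\end{abstract}

\section{Introduction}
The motion of cells in response to a chemical signal is commonly described by the equations of Keller and Segel \cite{KS}. If each cell measures the signal only at its own position, they take the form
\begin{equation}\label{direct}
u_t=\Delta(\gamma(v)u),\qquad \tau v_t=\Delta v-v+u,
\end{equation}
where $u$ is the density of cells, $v$ the concentration of the signal, and $\gamma$ the motility. A decreasing $\gamma$ slows the cells down where the signal is strong, a mechanism used in \cite{Fu} to explain bacterial stripes.

For $\gamma$ bounded between two positive constants, bounded solutions of \eqref{direct} were found in convex planar domains by Tao and Winkler \cite{TW1}, and in every dimension by Xiao and Jiang \cite{XJ}. If $\gamma$ vanishes at infinity, the diffusion degenerates as $v$ grows. Fujie and Jiang \cite{FJ1,FJ2} handled this with a comparison method based on the function $(1-\Delta)^{-1}u$, which was developed further in \cite{JL}. For $\gamma(v)=e^{-v}$ there is a critical mass in the plane \cite{FJ2,JW}.

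In other situations, such as the spread of the mountain pine beetle \cite{STP}, the signal is released by an immobile intermediate population. For such models with linear diffusion, Tao and Winkler \cite{TW2} and Lauren\c{c}ot \cite{La} found a critical mass for blow-up in infinite time. Lv and Wang \cite{LW} combined indirect production with a decreasing motility. They proved boundedness for the source $\lambda u-\mu u^l$ with $l>\max\{1,N/2\}$, provided that $\gamma'/\gamma$ is bounded. Nonlinear production is treated in \cite{TSM} by $L^p$ estimates and Moser iteration.

This paper concerns the problem studied by Sun and Jiang \cite{SJ}. Let $\Omega\subset\mathbb{R}^N$, $N\geq1$, be a smooth bounded domain with outer normal $\mathbf n$, let $\tau,\delta>0$, and consider
\begin{subequations}\label{P}
\begin{align}
&u_t=\Delta(\gamma(v)u)-uf(u) &&\text{in }(0,\infty)\times\Omega,\label{Pu}\\
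&\tau v_t=\Delta v-v+h &&\text{in }(0,\infty)\times\Omega,\label{Pv}\\
&\delta h_t+h=u &&\text{in }(0,\infty)\times\Omega,\label{Ph}\\
&\nabla u\cdot\mathbf n=\nabla v\cdot\mathbf n=0 &&\text{on }(0,\infty)\times\partial\Omega,\\
&(u,v,h)(0)=(u_0,v_0,h_0) &&\text{in }\Omega.
\end{align}
\end{subequations}
The standing assumptions are
\begin{equation}\label{A0}
\begin{gathered}
u_0,v_0\in W^{2,\infty}(\Omega),\quad h_0\in W^{1,\infty}(\Omega),\quad u_0,v_0,h_0\geq0,\quad u_0\not\equiv0,\\
\nabla u_0\cdot\mathbf n=\nabla v_0\cdot\mathbf n=0\ \text{ on }\partial\Omega,
\end{gathered}\tag{A0}
\end{equation}
and
\begin{equation}\label{A1}
\gamma\in C^3([0,\infty)),\qquad \gamma>0,\qquad \gamma'\leq0.\tag{A1}
\end{equation}
We put $\gamma^*=\gamma(0)$ and $m=\int_\Omega u_0\rd x$. A classical solution on $[0,T)$ is one with
\[
u,v\in C^0([0,T)\times\overline\Omega)\cap C^{1,2}((0,T)\times\overline\Omega),\qquad h\in C^1([0,T);C^0(\overline\Omega)).
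\]

The following four theorems are due to Sun and Jiang, and our contribution lies in their proofs. The first three concern the homogeneous problem.

\begin{theorem}\label{T1}
Assume \eqref{A0}, \eqref{A1} and $f\equiv0$. Then \eqref{P} has a unique nonnegative classical solution on $[0,\infty)$.
\end{theorem}

This solution is bounded when the motility does not degenerate.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, suppose that
\begin{equation}\label{A2}
\gamma\geq\gamma_*\ \text{ on }[0,\infty)\quad\text{for some }\gamma_*>0.\tag{A2}
\end{equation}
Then $u$, $v$ and $h$ are bounded on $[0,\infty)\times\Omega$ by a constant depending only on $\Omega$, $\delta$, $\tau$, $\gamma$ and the initial data.
\end{theorem}

Without \eqref{A2}, the answer may depend on the mass.

\begin{theorem}\label{T3}
Let $N=2$, $f\equiv0$, $\gamma(v)=e^{-v}$ and $\tau=\delta=1$. Put $M=8\pi$ if $\Omega=B_R(0)$ and the initial data are radial, and $M=4\pi$ otherwise.
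\begin{enumerate}
\item[(i)] If \eqref{A0} holds and $m<M$, then the solution is bounded on $[0,\infty)\times\Omega$.
\item[(ii)] For every $m\in(4\pi,\infty)\setminus4\pi\mathbb N$ there are data of mass $m$ satisfying \eqref{A0} for which
\[
\limsup_{t\to\infty}\big(\|u(t)\|_{L^\infty(\Omega)}+\|v(t)\|_{L^\infty(\Omega)}+\|h(t)\|_{L^\infty(\Omega)}\big)=\infty .
\]
If $\Omega=B_R(0)$ and $m>8\pi$, these data can be taken radial.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{SJ}, part (ii) is obtained for $m\in(8\pi,\infty)\setminus4\pi\mathbb N$. The larger range above requires no additional work.
\end{remark}

Finally, superlinear damping rules out unbounded solutions.

\begin{theorem}\label{T4}
Assume \eqref{A0}, \eqref{A1} and
\begin{equation}\label{H}
f\in C^1([0,\infty)),\qquad f(s)\to+\infty\ \text{ as }s\to\infty.\tag{H}
\end{equation}
Then \eqref{P} has a unique nonnegative classical solution on $[0,\infty)$, and it is bounded on $[0,\infty)\times\Omega$.
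\end{theorem}

\noindent\textbf{Main ideas.}
We keep three things from \cite{SJ}: the function $w=(1-\Delta)^{-1}u$ of \cite{FJ1,FJ2}, the passage from a bound for $w$ to a bound for $v$, and the use of $\varphi=\gamma(v)u$ as the unknown. The equation for $\varphi$ contains the term $\gamma'(v)v_tu$, so a lower bound for $v_t$ is needed. In \cite{SJ} it comes from a decomposition formula, whose terms solve four auxiliary parabolic problems and are estimated one by one.

Our first observation is that none of this is necessary. The function $\delta v_t+v$ solves a heat equation with source $u$. This equation appears in \cite{SJ} on the way to the decomposition, but since $u\geq0$, it already gives $\delta v_t+v\geq-C$ for all times. Theorems \ref{T1} and \ref{T4} then take a few lines each.

For Theorem \ref{T2}, the proof in \cite{SJ} runs through an iteration for $w$, an iteration for the $L^p$ norms of $u$, an estimate of $\nabla v$, and a quoted Moser iteration. We use no iteration. Our second observation is that the heat flow of a superharmonic function is a supersolution for every larger diffusion coefficient, however rough. Applied to the least superharmonic majorant of $\varphi$, this bounds $\|\varphi\|_{L^\infty}$ by the $H^1$ norm at an earlier time, in any dimension. A single energy inequality then gives $\sup\varphi\leq C+C\sqrt{\sup\varphi}$. The majorant is the classical solution of an obstacle problem \cite{KiSt}. Comparison with a heat equation, for functions that already have the required sign, is used in \cite{XJ,SJ} and in \cite{BDD}.

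For Theorem \ref{T3} we follow the Lyapunov method of \cite{NSY,HW,La}, as \cite{SJ} does, with shorter arguments for the bound on $w$, the passage to a steady state, and the choice of initial data. Apart from linear theory, we quote only the two results stated at the end of Section \ref{S2}. Both are also quoted in \cite{SJ}, and they serve only for Theorem \ref{T3}.

Section \ref{S2} collects standard facts, and Section \ref{S3} contains the estimate common to all four proofs. Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections \ref{S4}, \ref{S5}, \ref{S6} and \ref{S7}, respectively.

\section{Preliminary}\label{S2}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $(y,z)_{H^1}=\int_\Omega(\nabla y\cdot\nabla z+yz)\rd x$. Constants $C$ never depend on time. Let $\A=1-\Delta$ with the Neumann boundary condition. The operators $\A^{-1}$ and $e^{-t\A}$ preserve order and are contractions on $L^\infty(\Omega)$. The semigroup is symmetric on $H^1(\Omega)$, is strongly continuous on $C^0(\overline\Omega)$, and satisfies \cite[Section 2.4]{Da}
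\begin{equation}\label{heat}
\|e^{t\Delta}g\|_\infty\leq C(1+t^{-N/2})\|g\|_1,\qquad t>0.
\end{equation}

Local existence is routine. Its proof is omitted in \cite{SJ}, and we include one in the Appendix for completeness.

\begin{theorem}\label{local}
Assume \eqref{A0}, \eqref{A1} and $f\in C^1([0,\infty))$. Then \eqref{P} has a unique maximal nonnegative classical solution, defined on some interval $[0,T_{\max})$, and $u>0$ for $t>0$. If $T_{\max}<\infty$, then $u$ is unbounded on $[0,T_{\max})\times\Omega$.
\end{theorem}

When $f\equiv0$, integration of \eqref{Pu} gives $\|u(t)\|_1=m$. By uniqueness, radial data have radial solutions.

The next two results concern $N=2$. The first is the Moser--Trudinger inequality, see \cite[Proposition 2.3]{CY} and \cite[Theorem 2.1]{NSY}.

\begin{lemma}\label{MT}
Let $0<M'<4\pi$. There is $C>0$ such that, for all $z\in H^1(\Omega)$,
\[
\ln\int_\Omega e^z\rd x\leq\frac1{2M'}\|\nabla z\|_2^2+C(1+\|z\|_1).
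\]
For radial $z$ on $\Omega=B_R(0)$, the same holds for every $0<M'<8\pi$.
\end{lemma}

The second concerns the stationary problem
\begin{equation}\label{stat}
\A v=\frac{me^v}{\int_\Omega e^v\rd x},\qquad 0\leq v\in C^2(\overline\Omega),\qquad \nabla v\cdot\mathbf n=0\ \text{ on }\partial\Omega,
\end{equation}
and its energy $\J(v)=\frac12\|v\|_{H^1}^2-m\ln\int_\Omega e^v\rd x+m\ln m$. For a solution of \eqref{stat} and $u=\A v$, this energy equals $\int_\Omega(u\ln u-uv)\rd x+\frac12\|v\|_{H^1}^2$. The result is due to Horstmann and Wang \cite[Lemma 3.5]{HW}; see also \cite[Proposition 4.1]{La}.

\begin{lemma}\label{HW}
If $m\in(4\pi,\infty)\setminus4\pi\mathbb N$, then $\J$ is bounded below on the set of solutions of \eqref{stat}.
\end{lemma}

\section{Auxiliary functions and the key inequality}\label{S3}
Let $(u,v,h)$ be the solution given by Theorem \ref{local}, and set
\[
w=\A^{-1}u\geq0,\qquad \varphi=\gamma(v)u\geq0.
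\]
Both functions satisfy the Neumann condition. Equation \eqref{Pu} reads $u_t+\A\varphi=\varphi-uf(u)$. Applying $\A^{-1}$ and using $\varphi\leq\gamma^*u$, we get
\begin{equation}\label{w}
w_t+\varphi\leq\A^{-1}\big[u(\gamma^*-f(u))\big].
\end{equation}

The lower bound for $v_t$ needs no a priori estimate.

\begin{lemma}\label{sign}
Let $C_0=\frac\delta\tau\|h_0-\A v_0\|_\infty$. Then $\delta v_t+v\geq-C_0$ on $(0,T_{\max})\times\Omega$.
\end{lemma}
\begin{proof}
By Duhamel's formula, $v(t)=e^{-t\A/\tau}v_0+\frac1\tau\int_0^te^{-s\A/\tau}h(t-s)\rd s$. Since $v_0$ lies in the domain of $\A$ and $h$ is $C^1$ in time, we may differentiate in $L^2(\Omega)$:
\begin{equation}\label{vt}
v_t(t)=\frac1\tau e^{-t\A/\tau}(h_0-\A v_0)+\frac1\tau\int_0^te^{-s\A/\tau}h_t(t-s)\rd s.
\end{equation}
As $\delta h_t+h=u$, the two formulas combine to give
\begin{equation}\label{z}
(\delta v_t+v)(t)=e^{-t\A/\tau}\Big[v_0+\frac\delta\tau(h_0-\A v_0)\Big]+\frac1\tau\int_0^te^{-s\A/\tau}u(t-s)\rd s.
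\end{equation}
The first term is at least $-C_0$, and the second is nonnegative.
\end{proof}

\begin{proposition}\label{key}
Suppose that $w\leq W$ on $[0,T_{\max})\times\Omega$. Then there are $v^*,K\geq0$, depending only on $W$, $\delta$, $\tau$, $\gamma$ and the initial data, such that on $(0,T_{\max})\times\Omega$
\begin{equation}\label{phi}
v\leq v^*\qquad\text{and}\qquad \varphi_t\leq\gamma(v)\Delta\varphi+(K-f(u))\varphi .
\end{equation}
\end{proposition}
\begin{proof}
The bound for $v$ is obtained as in \cite{SJ}. The function $\eta=\A^{-1}h\geq0$ solves $\delta\eta_t+\eta=w$, so that $\eta\leq W':=\max\{W,\|h_0\|_\infty\}$. Moreover,
\[
(\tau\partial_t+\A)(v-\eta)=-\tau\eta_t=\frac\tau\delta(\eta-w)\leq\frac\tau\delta W'.
\]
By comparison, $v\leq v^*:=\|v_0\|_\infty+(1+\frac\tau\delta)W'$. Next, since $\gamma'\leq0$,
\[
\varphi_t=\gamma(v)\Delta\varphi-f(u)\varphi+\frac{|\gamma'(v)|}{\gamma(v)}\,(-v_t)\,\varphi,
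\]
and $-v_t\leq(v^*+C_0)/\delta$ by Lemma \ref{sign}. Thus we may take $K=\frac{v^*+C_0}{\delta}\max_{[0,v^*]}\frac{|\gamma'|}{\gamma}$.
\end{proof}

In this situation a bound for $\varphi$ bounds the whole solution, because
\begin{equation}\label{rest}
u\leq\varphi/\gamma(v^*)\qquad\text{and}\qquad h\leq\max\{\|h_0\|_\infty,\ \sup u\}.
\end{equation}

\section{Global existence for the homogeneous case}\label{S4}
\noindent\textbf{Proof of Theorem \ref{T1}.}
For $f\equiv0$, inequality \eqref{w} gives $w_t\leq\gamma^*w$. Hence
\begin{equation}\label{wexp}
w\leq\|u_0\|_\infty e^{\gamma^*t}.
\end{equation}
Suppose that $T_{\max}<\infty$. Then $w$ is bounded, so \eqref{phi} holds, and the maximum principle yields
\begin{equation}\label{phiexp}
\varphi\leq\gamma^*\|u_0\|_\infty e^{Kt}.
\end{equation}
By \eqref{rest}, $u$ is bounded on $[0,T_{\max})\times\Omega$. This contradicts Theorem \ref{local}.\qed

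\section{Uniform-in-time boundedness for the homogeneous case}\label{S5}
We begin with a linear estimate whose constant does not depend on the regularity of the diffusion coefficient.

\begin{lemma}\label{smooth}
Let $K\geq0$, and let $a$ be continuous with $0<a_*\leq a\leq a^*$. Suppose that $0\leq y\in C^{1,2}([0,2]\times\overline\Omega)$ satisfies $y_t\leq a\Delta y+Ky$ and the Neumann condition. Then
\[
\|y(t)\|_\infty\leq C\|y(0)\|_{H^1}\qquad\text{for }1\leq t\leq2,
\]
where $C$ depends only on $\Omega$, $a_*$, $a^*$ and $K$.
\end{lemma}
\begin{proof}
Let $\theta_0$ be the element of least norm in the closed convex set $\{\theta\in H^1(\Omega):\theta\geq y(0)\}$. Then $\|\theta_0\|_{H^1}\leq\|y(0)\|_{H^1}$. For $0\leq\zeta\in H^1(\Omega)$ and $\varepsilon>0$, the function $\theta_0+\varepsilon\zeta$ belongs to the same set, so $(\theta_0,\zeta)_{H^1}\geq0$.

Put $\theta(t)=e^{-a_*t\A}\theta_0$, which is smooth for $t>0$. For every $\zeta$ as above,
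\[
\int_\Omega\zeta\,\A\theta(t)\rd x=(\theta(t),\zeta)_{H^1}=(\theta_0,e^{-a_*t\A}\zeta)_{H^1}\geq0.
\]
Hence $\A\theta\geq0$, and therefore
\[
\theta_t+a\A\theta=(a-a_*)\A\theta\geq0.
\]
On the other hand, $\tilde y=e^{-(K+a^*)t}y$ satisfies $\tilde y_t+a\A\tilde y\leq0$. Also
\[
\tilde y(\varepsilon)-\theta(\varepsilon)\leq\tilde y(\varepsilon)-e^{-a_*\varepsilon\A}y(0),
\]
and the right-hand side tends to $0$ uniformly as $\varepsilon\downarrow0$. Applying the maximum principle on $[\varepsilon,2]$ and letting $\varepsilon\downarrow0$, we obtain $\tilde y\leq\theta$. Finally, for $t\geq1$, estimate \eqref{heat} gives $\|\theta(t)\|_\infty\leq C\|\theta_0\|_1\leq C\|y(0)\|_{H^1}$.
\end{proof}

This lemma reduces the boundedness of the solution to that of $w$. Assumption \eqref{A2} is not needed for this step.

\begin{proposition}\label{crit}
In the setting of Theorem \ref{T1}, suppose that $w\leq W$ on $[0,\infty)\times\Omega$. Then $u$, $v$ and $h$ are bounded by a constant depending only on $W$, $\Omega$, $\delta$, $\tau$, $\gamma$ and the initial data.
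\end{proposition}
\begin{proof}
By Proposition \ref{key}, $\varphi_t\leq a\Delta\varphi+K\varphi$ with $a=\gamma(v)\in[\gamma(v^*),\gamma^*]$. In particular, \eqref{phiexp} holds. Fix $T>3$ and let $\Lambda$ be the maximum of $\varphi$ on $[0,T]\times\overline\Omega$.

As in \cite{SJ}, consider $E(t)=\int_\Omega u\varphi\rd x$. On $[0,T]$ we have $\|\varphi\|_2^2/\gamma^*\leq E\leq m\Lambda$. Since $u_t=\Delta\varphi$ and $au=\varphi$,
\[
E'=\int_\Omega(u_t\varphi+u\varphi_t)\rd x\leq-2\|\nabla\varphi\|_2^2+KE.
\]
Let $t\in[3,T]$. Integration gives $\int_{t-2}^{t-1}\|\varphi(s)\|_{H^1}^2\rd s\leq C\Lambda$, so that $\|\varphi(s)\|_{H^1}\leq C\sqrt\Lambda$ for some $s\in[t-2,t-1]$. Lemma \ref{smooth}, applied to $\varphi(s+\cdot)$, yields $\|\varphi(t)\|_\infty\leq C\sqrt\Lambda$. Using \eqref{phiexp} on $[0,3]$, we conclude that
\[
\Lambda\leq C+C\sqrt\Lambda
\]
with $C$ independent of $T$. Hence $\varphi$ is bounded, and \eqref{rest} finishes the proof.
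\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
By \eqref{A2}, $\varphi\geq\gamma_*\A w\geq-\gamma_*\Delta w$, so \eqref{w} gives $w_t-\gamma_*\Delta w\leq\gamma^*w$. By comparison and \eqref{heat},
\[
w(t+1)\leq e^{\gamma^*}e^{\gamma_*\Delta}w(t)\leq C\|w(t)\|_1=Cm\qquad\text{for all }t\geq0.
\]
On $[0,1]$, the function $w$ is bounded by \eqref{wexp}. Thus Proposition \ref{crit} applies.\qed

\section{The critical mass for $\gamma(v)=e^{-v}$ in 2D}\label{S6}
Here $N=2$, $f\equiv0$, $\tau=\delta=1$ and $\varphi=ue^{-v}$. We use the functional of \cite{La},
\[
\F(t)=\int_\Omega(u\ln u-uv)\rd x+\frac12\|v\|_{H^1}^2+\frac12\|v_t\|_2^2 .
\]
It is continuous on $[0,\infty)$ by \eqref{vt} and \eqref{Pv}, with $v_t(0)=h_0-\A v_0$.

\begin{lemma}\label{lyap}
For a.e.\ $t>0$,
\[
\F'=-\int_\Omega\frac{|\nabla\varphi|^2}{\varphi}\rd x-\|v_t\|_{H^1}^2-\|v_t\|_2^2 ,
\]
and $\F$ is locally absolutely continuous on $(0,\infty)$. In particular, $\F(t)\leq\F(0)$.
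\end{lemma}
\begin{proof}
Testing $u_t=\Delta\varphi$ with $\ln\varphi=\ln u-v$ gives
\[
\frac{\rd}{\rd t}\int_\Omega(u\ln u-uv)\rd x=-\int_\Omega\frac{|\nabla\varphi|^2}{\varphi}\rd x-\int_\Omega uv_t\rd x .
\]
By \eqref{vt}, $v_t$ is the weak solution of $(\partial_t+\A)v_t=h_t$. We test this equation and $(\partial_t+\A)v=h$ with $v_t$ and add the results. Since $h_t+h=u$,
\[
\int_\Omega uv_t\rd x=\frac12\frac{\rd}{\rd t}\big(\|v_t\|_2^2+\|v\|_{H^1}^2\big)+\|v_t\|_{H^1}^2+\|v_t\|_2^2 .\qedhere
\]
\end{proof}

Jensen's inequality for the probability measure $u\rd x/m$ shows that, for bounded $g$,
\begin{equation}\label{jensen}
\int_\Omega ug\rd x\leq\int_\Omega u\ln u\rd x+m\ln\int_\Omega e^g\rd x-m\ln m .
\end{equation}
The choice $g=v$ gives $\J(v(t))\leq\F(t)$.

\subsection{Boundedness with sub-critical mass}
\begin{lemma}\label{sub}
If $m<M$, then $w$ is bounded on $[0,\infty)\times\Omega$.
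\end{lemma}
\begin{proof}
Choose $M'\in(m,M)$ and put $\kappa=M'/m>1$. By \eqref{jensen} with $g=\kappa v$ and Lemma \ref{MT},
\[
\int_\Omega uv\rd x-\frac1\kappa\int_\Omega u\ln u\rd x\leq\frac12\|\nabla v\|_2^2+C(1+\|v\|_1)\leq\frac12\|v\|_{H^1}^2+C.
\]
Hence $(1-\frac1\kappa)\int_\Omega u\ln u\rd x\leq\F(0)+C$, and so $\int_\Omega u\ln_+u\rd x\leq C$.

It remains to recall why $\A^{-1}$ maps $L\log L$ into $L^\infty$ in the plane. Write $w=\int_0^\infty e^{-s}e^{s\Delta}u\rd s$. For $s<1$ we use $u\leq s^{-1/2}+u\mathbf 1_{\{u^{-2}<s\}}$. Then \eqref{heat} and Fubini's theorem give
\[
\|w\|_\infty\leq Cm+\int_0^1\Big(s^{-1/2}+\frac Cs\int_{\{u^{-2}<s\}}u\rd x\Big)\rd s
=Cm+2+2C\int_\Omega u\ln_+u\rd x .\qedhere
\]
\end{proof}

\subsection{Unboundedness with super-critical mass}
\begin{lemma}\label{limit}
If the solution is bounded on $[0,\infty)\times\Omega$, then \eqref{stat} has a solution $v_s$ with $\J(v_s)\leq\F(0)$.
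\end{lemma}
\begin{proof}
We have $\F\geq\frac12\|v\|_{H^1}^2-C$ and $\varphi\leq C$. By Lemma \ref{lyap}, $v$ is bounded in $H^1(\Omega)$ and
\[
\int_0^\infty\big(\|\nabla\varphi\|_2^2+\|v_t\|_2^2\big)\rd t<\infty .
\]
The function $h_t=u-h$ solves $(\partial_t+1)h_t=\Delta\varphi$. Consequently,
\[
\|h_t(t)\|_{(H^1)'}\leq Ce^{-t}+\int_0^te^{s-t}\|\nabla\varphi(s)\|_2\rd s\to0\qquad\text{as }t\to\infty .
\]
Choose $t_k\to\infty$ with $\|\nabla\varphi(t_k)\|_2+\|v_t(t_k)\|_2\to0$. Along a subsequence, $\varphi(t_k)$ tends to a constant $c$ in $L^2(\Omega)$, and $v(t_k)$ tends to some $v_s\geq0$ weakly in $H^1(\Omega)$ and almost everywhere. Thus $u(t_k)\to ce^{v_s}$ in $L^2(\Omega)$, and $c\int_\Omega e^{v_s}\rd x=m$.

Passing to the limit in $\A v=u-h_t-v_t$, we see that $v_s$ is a bounded weak solution of \eqref{stat}, hence a classical one. By lower semicontinuity, $\J(v_s)\leq\liminf\J(v(t_k))\leq\F(0)$.
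\end{proof}

\begin{lemma}\label{data}
Let $m>4\pi$. There are data of mass $m$ satisfying \eqref{A0} with $\F(0)$ arbitrarily negative. If $\Omega=B_R(0)$ and $m>8\pi$, they can be taken radial.
\end{lemma}
\begin{proof}
Take $x_0\in\partial\Omega$ and $\omega=\pi$, or, in the radial case, $x_0=0$ and $\omega=2\pi$. In both cases $m>4\omega$, and the length of $\Omega\cap\partial B_r(x_0)$ is at most $\omega r+Cr^2$.

For small $\varepsilon>0$, the set $\Omega\cap B_\varepsilon(x_0)$ contains a disk of radius $\varepsilon/3$. So we can choose $u_0\in C_c^\infty(\Omega\cap B_\varepsilon(x_0))$ of mass $m$ with $0\leq u_0\leq C\varepsilon^{-2}$, radial in the radial case. Put
\[
h_0=u_0,\qquad v_0=\A^{-1}u_0 .
\]
Then \eqref{A0} holds, $v_t(0)=0$, and $v_0$ minimizes $\frac12\|\psi\|_{H^1}^2-\int_\Omega u_0\psi\rd x$ over $\psi\in H^1(\Omega)$. The competitor $\psi=\frac m\omega\min\{\ln_+\frac1{|x-x_0|},|\ln\varepsilon|\}$ satisfies
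\[
\int_\Omega u_0\psi\rd x=\frac{m^2}\omega|\ln\varepsilon|,\qquad
\|\psi\|_{H^1}^2\leq C+\frac{m^2}{\omega^2}\int_\varepsilon^1\frac{\omega r+Cr^2}{r^2}\rd r\leq\frac{m^2}\omega|\ln\varepsilon|+C.
\]
Since $\int_\Omega u_0\ln u_0\rd x\leq2m|\ln\varepsilon|+C$, it follows that
\[
\F(0)\leq2m\Big(1-\frac m{4\omega}\Big)|\ln\varepsilon|+C\to-\infty\qquad\text{as }\varepsilon\to0 .\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T3}.}
Part (i) follows from Lemma \ref{sub} and Proposition \ref{crit}. For (ii), Lemma \ref{data} provides data for which $\F(0)$ is smaller than the lower bound in Lemma \ref{HW}. By Lemma \ref{limit}, the solution is unbounded. It is bounded on finite time intervals by Theorem \ref{T1}, so the upper limit in (ii) is infinite.\qed

\section{Global boundedness for the nonhomogeneous case}\label{S7}
\noindent\textbf{Proof of Theorem \ref{T4}.}
By \eqref{H}, the number $B(k)=\sup_{s\geq0}s(k-f(s))$ is finite and nonnegative for every $k$. Adding $w=\A^{-1}u$ to both sides of \eqref{w}, we find
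\[
w_t+w\leq\A^{-1}\big[u(\gamma^*+1-f(u))\big]\leq B(\gamma^*+1).
\]
Hence $w$ is bounded on $[0,T_{\max})\times\Omega$, and Proposition \ref{key} gives $v\leq v^*$ and
\[
\varphi_t-\gamma(v)\Delta\varphi+\varphi\leq\gamma(v)\,u\,(K+1-f(u))\leq\gamma^*B(K+1).
\]
By the maximum principle, $\varphi\leq\gamma^*\max\{\|u_0\|_\infty,B(K+1)\}$. So the solution is bounded by \eqref{rest}, and $T_{\max}=\infty$ by Theorem \ref{local}.\qed

\section*{Appendix: Proof of Theorem \ref{local}}
Fix $R,T>0$ and $p>N+2$, and let $Q=(0,T)\times\Omega$. Given $g\in C^0(\overline Q)$, put $\hat g=\min\{g_+,R\}$, and let $v,h\geq0$ solve \eqref{Pv} and \eqref{Ph} with $\hat g$ in place of $u$. Then $v$ is bounded in $W^{1,2}_p(Q)$ (one time derivative and two space derivatives in $L^p$), hence in a H\"older space, and $v_t$ is bounded by \eqref{z}. These bounds are uniform in $g$. By linear $L^p$ theory \cite[Chapter IV]{LSU}, the Neumann problem
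\[
\varphi_t=\gamma(v)\Delta\varphi+\Big(\frac{\gamma'(v)}{\gamma(v)}v_t-f(\hat g)\Big)\varphi,\qquad\varphi(0)=\gamma(v_0)u_0,
\]
has a unique solution in $W^{1,2}_p(Q)\subset C^0(\overline Q)$. It is nonnegative, and its norm is bounded uniformly in $g$. Set $\Phi(g)=\varphi/\gamma(v)$.

Given $g_1,g_2$, let $d(t)=\|g_1(t)-g_2(t)\|_\infty$. By Duhamel's formula and \eqref{z}, both $|v_1-v_2|$ and $|\partial_t(v_1-v_2)|$ are at most $C\int_0^td(s)\rd s$ at time $t$. The $L^p$ estimate for $\varphi_1-\varphi_2$ then gives
\[
\|\Phi(g_1)(t)-\Phi(g_2)(t)\|_\infty^p\leq C\int_0^td(s)^p\rd s,\qquad C=C(R,T).
\]
So some power of $\Phi$ is a contraction, and $\Phi$ has a unique fixed point $u\geq0$.

The functions $u$ and $h$ are H\"older continuous, and so is $v_t$ for $t>0$, by \eqref{z}. Schauder theory shows that $v$, $\varphi$ and $u$ are of class $C^{1,2}$ for $t>0$, and the strong maximum principle gives $u>0$ there. Thus $(u,v,h)$ solves \eqref{P} as long as $u\leq R$. Conversely, a nonnegative classical solution with $u\leq R$ on $[0,T]$ is a fixed point of $\Phi$, by uniqueness for the linear problems.

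Taking $R$ large gives local existence and uniqueness. Finally, suppose that $T_{\max}<\infty$ and $u\leq R-1$ on $[0,T_{\max})\times\Omega$. Then the fixed point for some $T>T_{\max}$ extends the solution beyond $T_{\max}$, which is impossible.\qed

\end{document}
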